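\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathsf K}
\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\WFO}{\ensuremath{\mathsf{WFO}}}
\newcommand{\NWA}{\ensuremath{\mathsf{NWA}}}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\lm}{{\vartriangleright}}
\newcommand{\rmk}{{\vartriangleleft}}

\begin{document}

\title{Weighted First-Order Logic Beyond Polynomial Ambiguity: An Exact Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Weighted First-Order Logic Beyond Polynomial Ambiguity}
\institute{}
\maketitle

\begin{abstract}
Nevatia and Monmege showed that weighted first-order logic has the same expressive power as nested two-way weighted automata that are aperiodic and polynomially ambiguous. We remove the bound on ambiguity. We give a decidable condition on the underlying unweighted automaton that is necessary and sufficient for it to define a first-order series whenever the automata it calls do. The result applies to all two-way automata, including exponentially ambiguous ones and those whose runs can loop. We also identify the fragments of the logic that match finitely ambiguous and unambiguous automata. Finally, we show that no exact criterion that looks at the weights can be effective: it is undecidable whether a given nested automaton defines a first-order series.
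\end{abstract}

\section{Introduction}

The theorem of Sch\"utzenberger, McNaughton and Papert \cite{Sch65,MP71} identifies the first-order definable languages with those of aperiodic automata. Droste and Gastin \cite{DG19} lifted it to weighted automata, for a logic in which products cannot be nested. This logic corresponds to aperiodic automata that are polynomially ambiguous, and two of its fragments correspond to finitely ambiguous and to unambiguous ones. Recently, ten Cate and Gastin \cite{CG26} gave a temporal logic of the same power.

The full weighted first-order logic \WFO{} goes beyond weighted automata, and calls for the nested two-way automata of Bollig, Gastin, Monmege and Zeitoun \cite{BGMZ14}. Nevatia and Monmege \cite{NM23} proved that \WFO{} is equivalent to the nested two-way automata that are aperiodic and polynomially ambiguous. Their conclusion raises two questions about ambiguity. One is what happens without the polynomial bound. Here they point to a specific obstacle: the semantics counts only \emph{simple} runs, which repeat no configuration, and this is hard to express in the logic. The other is which fragments of \WFO{} match finitely ambiguous and unambiguous automata.

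In this work, we answer both questions. Like aperiodicity and ambiguity, our condition depends only on the \emph{skeleton} of an automaton, that is, on what remains when the weights are erased. It asks for a form of aperiodicity, and for the runs over powers of a word to be regularly \emph{pinched}: they must all pass through a common configuration, and what they visit before it must be disjoint from what they visit after it. We call such skeletons \emph{tame}. Aperiodic polynomially ambiguous skeletons are tame, and so are some exponentially ambiguous ones. We prove that a skeleton can be translated into \WFO{} for every choice of first-order weights \emph{if and only if} it is tame. Thus no weaker condition on skeletons is sufficient. Tameness is decidable, whereas we show that the definability of an individual weighted automaton is not.

Our translation does not go through the sweeping automata of \cite{NM23}. It uses crossing sequences \cite{RS59} and the first-order version \cite{BDK18,BKL19} of Simon's factorisation forests \cite{Sim90}. As in \cite{DG19}, sums guess where a run changes strongly connected component. Within one component there may now be exponentially many runs, and the new step is to factor their sum. The converse is a counting argument, in the spirit of the bounded-depth lower bounds for iterated matrix multiplication \cite{NW96,CLS17}. The unambiguous case is a close relative of the equivalence between first-order pebble transducers and for-programs \cite{Boj18}.

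Sections~\ref{sec:logic} and~\ref{sec:nwa} present the logic, the automata and the results. Section~\ref{sec:toaut} translates the logic into automata, and Section~\ref{sec:tologic} translates tame automata into the logic. Section~\ref{sec:nec} shows that tameness is necessary, and Section~\ref{sec:undec} proves undecidability.

\section{Weighted First-Order Logic}\label{sec:logic}

We follow \cite{NM23}. Let $A$ be a finite alphabet and $\K$ a finite set of weights. We write \FO{} for Boolean first-order logic over words, with the order and the letter predicates. A language is \FO-definable if and only if a finite aperiodic monoid recognises it \cite{Sch65,MP71}.

\begin{definition}
With $k\in\K$ and $\varphi\in\FO$, the formulas of \WFO{} are
\[\Phi::=\zero\mid\one\mid k\mid\varphi\,?\,\Phi:\Phi\mid\Phi+\Phi\mid\Phi\cdot\Phi\mid\Sigma_x\Phi\mid\Pi_x\Phi\mid\Pi^{-1}_x\Phi .\]
\end{definition}

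We use the abstract semantics \cite{GM18}. Given a word and a valuation, a formula has a value in the semiring $\N\langle\K^*\rangle$ of finite multisets of words over $\K$. We call the members of this multiset its \emph{terms}. The constant $\zero$ has no term, and $\one$ and $k$ have the single terms $\varepsilon$ and $k$. The conditional is an if-then-else. The quantifier $\Sigma_x$ sums over the positions, while $\Pi_x$ and $\Pi_x^{-1}$ multiply over them from left to right and from right to left. A sentence defines a \emph{series} $A^*\to\N\langle\K^*\rangle$. An equivalence for this semantics holds in every semiring.

\begin{lemma}\label{lem:obs}
Let $\Phi$ be a formula, $s\in\K^*$ and $n\ge1$. The properties ``$\Phi$ is nonzero'' and ``$s$ has multiplicity at least $n$ in $\Phi$'' are \FO-definable.
\end{lemma}
\begin{proof}
The first property is defined by reading sums as disjunctions and products as conjunctions. For the second, evaluate $\Phi$ in the finite quotient of $\N\langle\K^*\rangle$ that discards words longer than $s$ and caps multiplicities at $n$. Its additive monoid is aperiodic. So is its multiplicative monoid: the powers of an element vanish if it does not contain $\varepsilon$, and are nondecreasing if it does. The value of $\Sigma_x\Psi$, $\Pi_x\Psi$ or $\Pi^{-1}_x\Psi$ is therefore determined by \FO{} properties of the word of values of $\Psi$. We conclude by induction. \qed
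\end{proof}

\section{Nested Two-Way Weighted Automata}\label{sec:nwa}

A word $w$ is read as the \emph{marked word} $\lm w\rmk$. A \emph{skeleton} $\Sk$ has a finite set $Q$ of states, sets of initial and final states, and finitely many transitions $(p,a,d,q)$ with $a\in A\cup\{\lm,\rmk\}$ and $d\in\{\leftarrow,\rightarrow\}$. Parallel transitions are allowed, and no transition moves off the marked word. For convenience, we add for each final state and each symbol a \emph{halting} transition, which leads nowhere and always has weight $\one$.

A \emph{configuration} is a pair of a position and a state. A \emph{step} $(t,i)$ applies a transition $t=(p,a,d,q)$ at a position $i$ carrying $a$. It \emph{visits} $(i,p)$ and leads to $(i\pm1,q)$. An \emph{accepting run} is a sequence of steps, each leading to the configuration visited by the next, that starts in an initial state and ends with a halting step. It may start and end at any position. It is \emph{simple} if it visits no configuration twice.

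\begin{definition}
A nested two-way weighted automaton (\NWA) over $A$ is a skeleton with a weight on each transition. A weight is an element of $\K\cup\{\one\}$ or, for a transition reading a letter of $A$, an \NWA{} over $A\times\{0,1\}$ of smaller nesting depth, called a \emph{child}.
\end{definition}

The value of a step $(t,i)$ is the weight of $t$, a child being evaluated on the input with position $i$ marked. The value of the automaton is the sum, over its simple accepting runs, of the product of the values of their steps. A property of skeletons is said to hold for an \NWA{} if it holds for the root and all its descendants. A skeleton is \emph{sweeping} if it changes direction only on the markers.

\medskip\noindent\textbf{Ambiguity and aperiodicity.}
A skeleton is \emph{polynomially ambiguous}, \emph{linearly ambiguous}, \emph{finitely ambiguous} or \emph{unambiguous} if its number of accepting runs on $w$ is bounded by a polynomial in $|w|$, a linear function, a constant or $1$. In each case all accepting runs are simple. The \emph{behaviour} of $u\in A^+$ records, for each side and state in which a run can enter $u$, the sides and states in which it can leave $u$. The skeleton is \emph{aperiodic} if, for every $u$, the behaviour of $u^n$ is eventually constant.

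\medskip\noindent\textbf{Traces and segments.}
Consider a simple accepting run on a marked word divided into factors. Its \emph{trace} consists of the factor in which it starts and the list, in order of time, of its steps from one factor to another, each given by the boundary crossed and the transition used. A boundary is crossed at most $2|Q|$ times. The trace for a single boundary is called a \emph{crossing sequence}. It includes the side on which the run starts.

Runs can be \emph{spliced}. Suppose that two simple accepting runs, on possibly different words, have the same trace for divisions into two or three factors. Replace one factor of the first word, and the maximal subruns inside it, by the corresponding factor and subruns of the second. These subruns are entered and left by the same transitions, so we get an accepting run with the same trace. It is simple, since it is so on each factor.

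For $u\in A^+$, let $\tau(u)$ be the set of traces of simple accepting runs for the divisions $(\lm x,u,y\rmk)$, where $x,y$ range over $A^*$. By splicing, $\tau(u)=\tau(u')$ is a congruence of finite index on $A^+$.

Let $f$ be a nonempty factor of a marked word. The restriction of a run to $f$ is the subsequence of its steps taken at positions of $f$. We write $\Seg(c,f,c')$ for the set of restrictions to $f$ of the simple accepting runs, in any context, that have crossing sequences $c$ and $c'$ at the left and right ends of $f$. Its members are \emph{segments}, and their steps that leave $f$ are \emph{exits}. We write $c\xrightarrow{f}c'$ if this set is nonempty. For $f\in A^+$, this relation depends only on $\tau(f)$.

\begin{lemma}[Gluing]\label{lem:glue}
Restriction is a bijection from $\Seg(c,f_1f_2,c')$ onto the disjoint union over $d$ of the sets $\Seg(c,f_1,d)\times\Seg(d,f_2,c')$. Its inverse breaks the two segments after each step listed in $d$ and concatenates the parts alternately, beginning on the side named by $d$.
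\end{lemma}
\begin{proof}
A segment on $f_1f_2$ determines $d$, given $c$ and $c'$, and is recovered from its restrictions as described. For surjectivity, splice two runs that witness the given segments at the boundary carrying $d$. \qed
\end{proof}

If $c$ and $c'$ name the same side, then the run starts outside $f$. In this case $c,c'$ determine the first configuration of a segment, if it has one. They also determine the configuration that follows a given step, since the re-entry after an exit is read from $c$ or $c'$. Hence:
\begin{equation}\label{eq:det}
\text{two such segments are equal if every step of one is a step of the other.}
\end{equation}

\noindent\textbf{Cuts.}
Let $F$ be a nonempty set of simple runs or of segments. A configuration $v$ is a \emph{cut} of $F$ if every member of $F$ visits $v$, and no configuration is visited before $v$ by one member and after $v$ by another. All members visit the cuts in the same order.

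Let $F=\Seg(c,f,c')$, where $c,c'$ name the same side. The common first configuration is a cut, so the cuts divide each segment into \emph{pieces}, each running from a cut up to, but excluding, the next cut if there is one. We write $F_v$ for the set of pieces that start at $v$. The \emph{cell} of $v$ is the set of configurations they visit. Distinct cells are disjoint.

\begin{definition}
A skeleton is \emph{run-aperiodic} if $\tau(u^n)$ is eventually constant for every $u\in A^+$. It is \emph{pinched} if, for every $u\in A^+$ and every crossing sequence $c$, the pieces of $\Seg(c,u^m,c)$ have length bounded independently of $m$. It is \emph{tame} if it is both.
\end{definition}

\begin{lemma}\label{lem:old}
An aperiodic skeleton whose accepting runs are all simple is run-aperiodic. A polynomially ambiguous skeleton is pinched.
\end{lemma}
\begin{proof}
Besides the behaviour of $u^k$, consider the sides and states in which a run starting inside $u^k$ in an initial state can leave, those in which a run can enter and then halt inside, and whether an accepting run fits inside $u^k$. These data only grow with $k$. So for large $k$ they are the same for $u^k$ and $u^{k+1}$, as is the behaviour. In an accepting run on $\lm xu\,u^k\,uy\rmk$, we can then replace each maximal subrun inside the middle $u^k$ by one inside $u^{k+1}$, and conversely. The result is accepting, hence simple. Thus $\tau(u^{k+2})=\tau(u^{k+3})$.

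If $\Seg(c,u^m,c)$ had two members, gluing would give $2^k$ accepting runs on a word $xu^{mk}y$ with $x,y$ fixed. Under polynomial ambiguity it therefore has at most one, and all pieces have length $1$. \qed
\end{proof}

\begin{example}\label{ex:tame}
Take the transitions $(1,a,\rightarrow,1)$, $(1,a,\rightarrow,2)$, $(2,a,\rightarrow,2)$ and $(2,b,\rightarrow,1)$, with $1$ initial and final. This skeleton is aperiodic and has at least $2^k$ accepting runs on $(aab)^k$. It is tame: each $b$ is followed by a cut in state $1$, and $\Seg(c,a^m,c)$ has at most one member. In contrast, the one-way skeleton over $\{a\}$ with all four transitions between two states is aperiodic but not pinched.
\end{example}

\begin{example}
Simplicity can itself be the obstacle. Take, for $i\in\{0,1\}$, the transitions $(p,a,\rightarrow,z_i)$, $(z_i,b,\rightarrow,p)$, $(p,\rmk,\leftarrow,z_i)$, $(z_i,b,\leftarrow,r)$ and $(r,a,\leftarrow,z_i)$, with $p$ initial and $r$ final. A run that crosses $(ab)^m$ and comes back chooses $z_0$ or $z_1$ on each $b$, and simplicity forces the other choice on its return. For $m\ge2$, there is no cut between the two visits to the first $b$. So the skeleton is not pinched.
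\end{example}

\noindent\textbf{Results.}
The closest earlier result is the following. We obtain a new proof of it along the way.

\begin{theorem}[\cite{NM23}]\label{thm:NM}
A series is \WFO-definable if and only if it is defined by a polynomially ambiguous aperiodic \NWA. The automaton can be taken linearly ambiguous and sweeping.
\end{theorem}

A \emph{scheme} for $\Sk$ is a \WFO{} formula over marked words, with atoms $t(x)$ in place of weights, for $t$ a transition. The atom $t(x)$ has the single term $(t,x)$ if this is a step, and is zero otherwise. The terms of a scheme are thus sequences of steps. Our main result is the following.

\begin{theorem}\label{thm:main}
For every skeleton $\Sk$, the following conditions are equivalent:
\begin{enumerate}
\item $\Sk$ is tame;
\item there is a scheme whose value on every marked word is the set of simple accepting runs of $\Sk$;
\item every \NWA{} whose root has skeleton $\Sk$ and whose children are \WFO-definable is itself \WFO-definable.
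\end{enumerate}
Moreover, these conditions are decidable.
\end{theorem}

By Lemma~\ref{lem:old} and Example~\ref{ex:tame}, tameness is strictly weaker than the hypothesis of Theorem~\ref{thm:NM}. We also obtain the nested counterparts of the fragments of \cite{DG19}.

\begin{theorem}\label{thm:frag}
A series is definable
\begin{enumerate}
\item in \WFO{} if and only if it is defined by a tame \NWA;
\item in \WFO{} without $\Sigma_x$ if and only if it is defined by a finitely ambiguous aperiodic \NWA;
\item in \WFO{} without $\Sigma_x$ and $+$ if and only if it is defined by an unambiguous aperiodic \NWA.
\end{enumerate}
In each case the automaton can be taken sweeping.
\end{theorem}

Condition 3 of Theorem~\ref{thm:main} quantifies over all weights. A skeleton that is not tame may still give a definable series for particular weights, and this cannot be detected.

\begin{theorem}\label{thm:undec}
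It is undecidable whether two \WFO{} sentences are equivalent, and whether a linearly ambiguous sweeping \NWA{} is \WFO-definable. Both statements hold already for $\K=\emptyset$.
\end{theorem}

\section{From the Logic to Automata}\label{sec:toaut}

This direction is the nesting construction of \cite{BGMZ14,NM23}. We repeat it to keep track of ambiguity.

\begin{lemma}\label{lem:toaut}
Every sentence is equivalent to a linearly ambiguous aperiodic sweeping \NWA. It is finitely ambiguous if the sentence has no $\Sigma_x$, and unambiguous if the sentence has neither $\Sigma_x$ nor $+$.
\end{lemma}
\begin{proof}
We first treat nonempty words, with one automaton for each subformula. The mark placed by the automaton of a quantifier encodes its variable, and other marks are ignored. All automata start on $\lm$, and all weights not mentioned are $\one$.

A nonzero constant is a single transition, and $\zero$ has no final state. For $\varphi\,?\,\Phi_1:\Phi_2$, run a deterministic aperiodic automaton for $\varphi$, turn on $\rmk$, and call the appropriate child on the last letter. For $\Phi_1\cdot\Phi_2$, call one child on the first letter, turn on $\rmk$, and call the other on the last letter. For $\Phi_1+\Phi_2$, choose between two calls on the first letter. For $\Sigma_x$, move right and choose a letter on which to call and stop. For $\Pi_x$ and $\Pi_x^{-1}$, call on every letter during a sweep in the appropriate direction.

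These skeletons are aperiodic, since outside the automaton for $\varphi$ their only cycles are self-loops. They are unambiguous, except for $+$, which has at most two accepting runs, and $\Sigma_x$, which has $|w|$.

Finally, add a root that calls this automaton on the first letter. For each term of the sentence on the empty word, give the root a path that reads $\lm$ and $\rmk$ alternately, at least once each, and emits that term. Without sums there is at most one such term. \qed
\end{proof}

\section{From Tame Automata to the Logic}\label{sec:tologic}

Formulas and schemes in this section may have free variables as parameters. We quantify over configurations by quantifying over positions and distinguishing cases on the state. An \FO-definable position is passed as a parameter by a guarded sum.

\medskip\noindent\textbf{Three operations on schemes.}
As in Lemma~\ref{lem:obs}, \FO{} can test whether a scheme is nonzero.

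\begin{lemma}[Selection]\label{lem:sel}
For every scheme $\Phi$, there are \FO{} formulas that define the set of steps of some term of $\Phi$ whenever $\Phi$ is nonzero.
\end{lemma}
\begin{proof}
By induction: in a sum take the first nonzero summand, in a product take the union over the factors, and in a conditional follow the test. \qed
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $e_1,\dots,e_k$ be steps, given by transitions and variables, that occur exactly once and in this order in every term $\alpha_0e_1\alpha_1\cdots e_k\alpha_k$ of a scheme $\Phi$. The multiset of tuples $(\alpha_0,\dots,\alpha_k)$ is a finite sum of expressions $\Sigma_{\bar z}\,\Phi_0\otimes\dots\otimes\Phi_k$, where the $\Phi_j$ are schemes and $\otimes$ is the Cartesian product.
\end{lemma}
\begin{proof}
For a step $e$ and any scheme $\Phi$, let $\partial\Phi$ be the multiset with one pair $(\alpha,\beta)$ for each way of writing a term as $\alpha e\beta$. On an atom, $\partial$ gives $\one\otimes\one$ or zero according to an \FO{} test, and it commutes with sums and conditionals. Moreover $\partial(\Phi\Psi)=(\partial\Phi)\Psi+\Phi(\partial\Psi)$ and
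\[\partial\,\Pi_x\Phi(x)=\Sigma_x\,\bigl(\Pi_{y<x}\Phi(y)\bigr)\,\partial\Phi(x)\,\bigl(\Pi_{y>x}\Phi(y)\bigr),\]
where left factors act on the first component and right factors on the second. The rule for $\Pi_x^{-1}$ is symmetric. So $\partial\Phi$ has the required form, with tests pushed into the first component. Apply this to $e_1$, then to $e_2$ in the last component, and so on. \qed
\end{proof}

The next lemma plays the role of the decomposition into sweeps of \cite{NM23}. A more general result on definable orders is proved in \cite{BKL19}.

\begin{lemma}[Ordering]\label{lem:order}
Fix $k$ and a scheme $\Psi(v)$. Let $X$ be an \FO-definable set of configurations with an \FO-definable linear order $\prec$, such that every boundary separates at most $k$ pairs of $\prec$-consecutive elements. The product of the $\Psi(v)$, $v\in X$, in the order $\prec$ is defined by a scheme.
\end{lemma}
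\begin{proof}
We use induction on $k$. If $k=0$, then $X$ lies at a single position and a finite case distinction suffices.

Otherwise let $\ell$ be the $\prec$-first of the leftmost elements. Call $r\succeq\ell$ a \emph{record} if it lies strictly to the right of all $v$ with $\ell\preceq v\prec r$. The records have increasing positions. They divide the elements from $\ell$ onwards into $\prec$-intervals $Y_r$, each starting at a record $r$. The set $Y_r$ lies between the positions of $\ell$ and $r$. Each boundary in this range separates a consecutive pair between $\ell$ and $r$ in the order $\prec$, hence at most $k-1$ pairs of $Y_r$. By induction, the product over $Y_r$ is defined by a scheme with parameter $r$, and one quantifier $\Pi_x$ multiplies these products.

The elements up to $\ell$ are treated symmetrically, with records taken backwards from $\ell$, the quantifier $\Pi_x^{-1}$, and $\one$ in place of $\Psi(\ell)$. \qed
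\end{proof}

\noindent\textbf{Factoring at cuts.}

\begin{lemma}\label{lem:factor}
Let $F=\Seg(c,f,c')$ be nonempty, with $c,c'$ naming the same side, and let $v_1,\dots,v_k$ be its cuts in order. Then $F=F_{v_1}\cdots F_{v_k}$, and the factorisation of each member is unique.
\end{lemma}
\begin{proof}
Uniqueness holds because cells are disjoint. It remains to show that $\alpha\beta'\in F$ whenever $\alpha\beta,\alpha'\beta'\in F$ and $\beta,\beta'$ start at a cut $v$. By gluing, extend the two segments to simple accepting runs on the same word, with the same restrictions to the left and to the right of $f$. The exits are the same in all members of $F$, and each precedes $v$ in all members or in none. So the two runs make the same excursions outside $f$ before $v$. Follow the first up to $v$ and the second from $v$. This accepting run has crossing sequences $c$ and $c'$. It is simple outside $f$, and also inside $f$ because $v$ is a cut. \qed
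\end{proof}

From now on $\Sk$ is run-aperiodic, so the classes of the congruence given by $\tau$ are \FO-definable. For $f\in A^+$, consider the properties ``$c\xrightarrow{f}c'$'', ``some member of $\Seg(c,f,c')$ avoids $v$'' and ``some member visits $z$ before $v$''. By splicing, they are unchanged when a factor of $f$ not containing the positions of $z$ and $v$ is replaced by a congruent one. They are therefore \FO-definable. So are the cuts, their order, and the cells.

Let $\eta\colon A^+\to M$ map a word to its first-order type of a large fixed quantifier rank. Then $M$ is a finite aperiodic semigroup, and we fix $N\geq1$ with $s^N=s^{N+1}$ for all $s\in M$. We choose the rank so that $\eta(f)$ determines $\tau(f)$, and so that the following holds, by the usual composition property of types. Whether $z$ and $z'$ lie in the same cell of $\Seg(c,f,c')$ depends only on $c,c'$, the states and letters at $z,z'$, and the types of the factors of $f$ that they delimit.

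For $s\in M$, write $c\approx_sc'$ if $c$ and $c'$ are in the same strongly connected component of the relation $\xrightarrow{f}$, where $\eta(f)=s$. They then name the same side, since the side can only change from right to left as the boundary moves right.

\begin{lemma}\label{lem:dense}
For a run-aperiodic skeleton, the following are equivalent:
\begin{enumerate}
\item[(i)] it is pinched;
\item[(ii)] if $u_1,\dots,u_5$ have the same idempotent type, no cell of a set $\Seg(c,u_1\cdots u_5,c)$ meets both $u_2$ and $u_4$;
\item[(iii)] if the blocks $w_1,\dots,w_m$ have the same type $s$ and $c\approx_sc'$, every piece of $\Seg(c,w_1\cdots w_m,c')$ visits at most $3N+1$ blocks.
\end{enumerate}
Consequently, tameness is decidable.
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). Suppose that $z$ in $u_2$ and $z'$ in $u_4$ share a cell. Let $u=u_2u_4$. In $u^{n+4}$, place $z$ in the $u_2$ of the second copy of $u$, and $z'$ in the $u_4$ of the last copy but one. The three factors they delimit keep their types, so $z$ and $z'$ share a cell of $\Seg(c,u^{n+4},c)$ for every $n$. The pieces of a cell start at one configuration, and their consecutive steps are at distance at most $1$. So the pieces have unbounded length.

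(ii)$\Rightarrow$(iii). Suppose that a piece visits at least $3N+2$ blocks. It then contains a subrun, without exit or cut, that traverses $3N$ consecutive blocks. Group these into $u_2,u_3,u_4$, of $N$ blocks each. Since $c\approx_sc'$, we can add at least $N$ blocks of type $s$ on each side and glue fixed segments on them, so that both end crossing sequences become $c$. Let $u_1$ and $u_5$ be the parts before $u_2$ and after $u_4$. All $u_j$ have the idempotent type $s^N$. A cut of $\Seg(c,u_1\cdots u_5,c)$ that lies in $w_1\cdots w_m$ is a cut of $\Seg(c,w_1\cdots w_m,c')$. So our subrun still lies in one piece, contradicting (ii).

(iii)$\Rightarrow$(i). Take $w_i=u$. A piece has at most $(3N+1)|u||Q|$ steps.

The existence of a simple accepting run with a given trace is expressible in monadic second-order logic. So the classes of $\tau$ are effectively regular, and run-aperiodicity is decidable. If it holds, then for each $c$ and each idempotent, (ii) is the emptiness of an effectively regular language. \qed
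\end{proof}

\noindent\textbf{The induction.}
We use the first-order factorisation forest theorem.

\begin{theorem}[\cite{BDK18,BKL19}]\label{thm:forest}
Let $\eta$ be a morphism from $A^+$ to a finite aperiodic semigroup. Every word of length at least $2$ can be divided into at least two nonempty blocks so that the following hold. If there are three or more blocks, they have the same image. The first positions of the blocks are defined by a fixed \FO{} formula. Heights are bounded, where a letter has height $1$ and a longer word has height one more than the maximal height of its blocks.
\end{theorem}

\begin{proposition}\label{prop:scheme}
Let $\Sk$ be tame. For all $h,c,c'$, there is a scheme with two parameters whose value is $\Seg(c,f,c')$ whenever they delimit a factor $f\in A^+$ of height at most $h$.
\end{proposition}
\begin{proof}
On a single letter or marker there are finitely many segments, which we list. Next, suppose that we have schemes for $\Seg(c,f_1,d)$ and $\Seg(d,f_2,c')$. Split them at the steps listed in $d$ by Lemma~\ref{lem:split}. Then multiply the components and these steps in the order given by Lemma~\ref{lem:glue}, under the sums provided by splitting. This defines the set of their gluings. Summing over $d$, we can handle any bounded concatenation of factors already treated.

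For the inductive step, we may thus assume that $f=w_1\cdots w_m$, where the blocks have height less than $h$ and the same type $s$.

\smallskip\noindent\emph{Reduction to one component.}
A segment has crossing sequences $c=c_0,c_1,\dots,c_m=c'$ at the block boundaries. They form a path, so each class of $\approx_s$ occupies an interval of indices. Record the two ends of each nonempty interval and the crossing sequences there. This record has bounded size. Any segment with the recorded crossing sequences at the recorded boundaries has this same record, because a path between equivalent vertices stays in their class.

We can therefore sum over the records without counting a segment twice. For one record, we must glue boundedly many sets of segments, either on single blocks or on ranges of blocks with equivalent end crossing sequences. It remains to treat $F=\Seg(c,f,c')$ when $c\approx_sc'$ and $F\ne\emptyset$.

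\smallskip\noindent\emph{Reduction to one cell.}
By Lemma~\ref{lem:factor}, $F$ is the ordered product of the sets $F_v$. The cuts and their order are \FO-definable. A boundary separates at most $2|Q|$ pairs of consecutive cuts, since a segment crosses it at most that often. By Lemma~\ref{lem:order}, it suffices to define $F_v$ with $v$ as a parameter.

\smallskip\noindent\emph{Extracting one cell.}
Let $g$ consist of the blocks of $f$ at distance at most $3N+1$ from the block of $v$. By Lemma~\ref{lem:dense}(iii), the cell of $v$ lies in $g$, and no piece in $F_v$ crosses an end of $g$ that is not an end of $f$. By \FO{} tests, choose the least pair $(d,d')$ of crossing sequences that some member of $F$ has at the ends of $g$. As $g$ has at most $6N+3$ blocks, the induction hypothesis gives a scheme for $G=\Seg(d,g,d')$.

By gluing, $G$ consists of the restrictions of the members of $F$ that have $d,d'$ at the ends of $g$. So each member of $G$ is $\alpha\pi\beta$, where $\pi\in F_v$ and $\alpha,\beta$ avoid the cell of $v$. By Lemma~\ref{lem:factor}, replacing $\pi$ by any other piece in $F_v$ gives a member of $G$ again, since this does not change $d$ or $d'$.

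Use Lemma~\ref{lem:sel} to define in \FO{} the steps of one member $\gamma=\alpha\pi\beta$ of $G$. In the scheme for $G$, replace each atom by a conditional that
\begin{itemize}
\item keeps the step if it visits the cell of $v$;
\item gives $\one$ if it does not visit the cell and is a step of $\gamma$;
\item gives $\zero$ otherwise.
\end{itemize}
Suppose that a term $\alpha'\pi'\beta'$ survives. Then $\alpha'\pi\beta'$ belongs to $G$ and uses only steps of $\gamma$, so it equals $\gamma$ by~\eqref{eq:det}. The surviving terms are thus exactly the $\alpha\pi'\beta$ with $\pi'\in F_v$, and each becomes $\pi'$. The new scheme defines $F_v$. \qed
\end{proof}

\begin{proof}[of $1\Rightarrow2\Rightarrow3$ in Theorem~\ref{thm:main}]
The simple accepting runs on $\lm w\rmk$ are the segments on this whole word with nothing crossing its ends. Heights are bounded, so Proposition~\ref{prop:scheme} and gluing with the markers give a scheme for them.

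Given such a scheme, expand each quantifier into the three cases where its variable is $\lm$, a position of $w$, or $\rmk$. Then replace $t(x)$ by the weight of $t$, keeping the test that $x$ carries the letter of $t$. If the weight is a child, use its sentence, with the mark read as equality with $x$. This substitution acts on values as a semiring morphism, so the result defines the series of the automaton. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:frag} and Theorem~\ref{thm:NM}]
Lemmas~\ref{lem:toaut} and~\ref{lem:old} give the automata. Conversely, a tame \NWA{} is \WFO-definable by induction on its depth, using $1\Rightarrow3$. By Lemma~\ref{lem:old}, this covers aperiodic polynomially ambiguous automata.

Suppose now that an aperiodic skeleton has at most $k$ accepting runs on each word, so that its scheme has at most $k$ terms. Let $\psi_j(x)$ be an \FO{} formula saying that $x$ is the $j$-th position at which $\Psi$ is nonzero. Replace each subformula $\Sigma_x\Psi$ by the finite sum, over $1\le j\le k$, of
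\[(\exists x\,\psi_j(x))\;?\;\Pi_x\bigl(\psi_j(x)\,?\,\Psi:\one\bigr):\zero .\]
If $k=1$, also replace $\Psi_1+\Psi_2$ by a conditional that takes its first nonzero summand. All tests refer to the original scheme. A term could only be lost through a sum that contributes to the total value and has more than $k$ nonzero summands. The original scheme would then have more than $k$ terms, so nothing is lost. Eliminating the markers and substituting the children now introduce no forbidden connective, by induction on the depth. \qed
\end{proof}

\section{From Definability to Tameness}\label{sec:nec}

We prove $3\Rightarrow1$ in Theorem~\ref{thm:main}, so assume that $\Sk$ satisfies condition 3. We describe children by formulas with a free variable for the current position. These formulas have no sums, so by Lemma~\ref{lem:toaut} the children can even be taken unambiguous and aperiodic.

\begin{lemma}
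$\Sk$ is run-aperiodic.
\end{lemma}
\begin{proof}
Fix $u$ and a trace $\theta$. As there are finitely many traces, it suffices to show that $\{n:\theta\in\tau(u^n)\}$ is finite or cofinite. If $\theta$ has no crossing, this set is upward closed. Otherwise, fix a context $x,y$ in which $\theta$ occurs for some power of $u$. By splicing, $\theta\in\tau(u^n)$ if and only if some simple accepting run on $(\lm x,u^n,y\rmk)$ has trace $\theta$.

The two boundaries are at fixed distances from the markers. We can therefore choose weights so that a step crossing one of them emits a letter naming the boundary and the transition, while all other steps emit $\one$. A run has trace $\theta$ exactly when it emits the list of crossings of $\theta$. By condition 3 and Lemma~\ref{lem:obs}, the words on which this list is a term form an \FO-definable language. Such a language contains $xu^ny$ for finitely or cofinitely many $n$. \qed
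\end{proof}

\begin{proposition}
$\Sk$ is pinched.
\end{proposition}
\begin{proof}
Suppose that the sets $\Seg(c,u^m,c)$ have arbitrarily long pieces. Let $C$ be the strongly connected component of $c$ for $\xrightarrow{u}$. It contains a cycle, so run-aperiodicity gives $d\xrightarrow{u^n}d'$ for all $d,d'\in C$ and $n\ge N$.

Consider the bi-infinite word $\cdots uuu\cdots$, and write $z+j$ for the configuration $z$ shifted by $j$ copies of $u$. A \emph{window} is a finite interval of copies of $u$. A \emph{pattern} on a window $J$ is a member of $\Seg(d,J,d')$ for some $d,d'\in C$. By gluing, patterns restrict to smaller windows and extend to larger ones.

Call a configuration $v$ \emph{stable} if, for every window containing it, $v$ is a cut of the set of all patterns on that window. Stability is invariant under shifts, and there are $|Q||u|$ configurations up to shift. Hence there is an $L$ such that every unstable $v$ fails to be a cut of the patterns on the window $J_v$ of $2L+1$ copies centred at the copy containing $v$.

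\smallskip\noindent\emph{Step 1: runs with a long unstable stretch.}
Let $v$ be stable and let $z\ne v$ be visited by some pattern. Extending patterns to a common window shows that either all patterns visiting both visit $v$ first, which we write $v<z$, or all visit $z$ first. This relation is shift-invariant and orders the stable configurations linearly. The set $D(z)$ of stable $v<z$ is an initial segment of this order.

A segment has at most $4|Q|$ exits. So some $\sigma_0\in\Seg(c,u^{m_0},c)$ has a subrun with more than $|Q||u|$ steps and no exit or cut. This subrun visits no stable configuration, and it visits both $z$ and $z+j$ for some $z$ and $j\ne0$. It remains contiguous in all extensions of $\sigma_0$, so $D(z)=D(z+j)$.

The initial segments $D(z)$ and $D(z+1)$ are comparable under inclusion. If they differed, shift-invariance would make $i\mapsto D(z+i)$ strictly monotone. Therefore $D(z+i)=D(z)$ for all $i$.

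Fix a simple accepting run on some $\lm xu^{m_0}y\rmk$ that witnesses $\sigma_0$. For $n\ge N$, let $\Omega_n$ be the nonempty set of runs on $\lm x\,u^{m_0}u^nu^{m_0}\,y\rmk$ obtained by gluing its restriction to $\lm x$, then $\sigma_0$, any member of $\Seg(c,u^n,c)$, $\sigma_0$ again, and its restriction to $y\rmk$. Each such run visits $z$ and $z+m_0+n$. Call the part between these visits its \emph{stretch}. The stretch has at least $n$ steps. It visits no stable configuration of the periodic part, because $D(z)=D(z+m_0+n)$.

Let $J_v^+$ be $J_v$ enlarged by $N$ copies on each side. Call $v$ \emph{inner} if $J_v^+$ lies in the central $u^n$. The number of configurations that are not inner is bounded by a constant $b$. The runs in $\Omega_n$ start and end outside the periodic part.

\smallskip\noindent\emph{Step 2: sets with many unstable cuts are small.}
We claim that there is a constant $\delta>0$ such that, if $R\subseteq\Omega_n$ has $k$ unstable inner cuts, then
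\begin{equation}\label{eq:small}
|R|\le e^{-\delta k}\,|\Omega_n|.
\end{equation}
Each $J_v^+$ meets boundedly many others. So we can choose a fixed fraction of these cuts with disjoint windows $J_v^+$. For each chosen $v$, the restrictions of $R$ to $J_v$ have $v$ as a cut. Since $v$ is unstable, some pattern $\pi_v$ on $J_v$ is not among them.

Draw a run uniformly from $\Omega_n$. Condition on its restrictions outside the chosen windows $J_v^+$ and on the crossing sequences at their ends, which lie in $C$. By Lemma~\ref{lem:glue}, its restrictions to these windows are independent, each uniform in a set $\Seg(d,J_v^+,d')$. These sets have bounded size. Thanks to the margins of $N$ copies, each contains an extension of $\pi_v$. So the patterns $\pi_v$ appear independently, each with probability at least a positive constant. A run in $R$ avoids them all, which proves~\eqref{eq:small}.

\smallskip\noindent\emph{Step 3: a formula covers $\Omega_n$ by few such sets.}
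Take the transitions and two new letters $\kappa,\lambda$ as weights. Let a transition $t$ reading a letter at position $i$ emit $\kappa^it\lambda^i$, and let a transition $t$ on a marker emit $t$. By condition 3, a sentence defines the resulting series.

Unfold this sentence on the word of $\Omega_n$, resolving all tests. We obtain a tree of sums and ordered products, with constant depth $H$ and $n^{O(1)}$ nodes. A \emph{parse} keeps one child of each sum it reaches and all children of each product it reaches, and has no leaf $\zero$. The terms are the yields of the parses. If two parses contain a node $\nu$, we get a parse by combining the part of the first strictly to the left of $\nu$ with the rest of the second. We call this \emph{mixing}.

Consider a leaf labelled by a transition $t$ on a letter. In the yield of a parse, it is preceded by a maximal block $\kappa^i$ and followed by a maximal block $\lambda^i$. By mixing, $i$ is the same in all parses containing the leaf. Relabel this leaf by the step $(t,i)$. Likewise relabel marker transitions by their steps, and relabel $\kappa$ and $\lambda$ by $\one$. The yields are now the simple accepting runs, written without their halting step. For a product node $g$, let $R_g$ be the set of runs in $\Omega_n$ that have a parse containing $g$.

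Fix $\rho\in\Omega_n$ and a parse of it. At least $n$ leaves belong to the stretch. So for large $n$, some product node $g$ has at least $n^{1/H}$ children containing such a leaf. Except possibly for the first, each of these children begins its yield with a step of the stretch. These steps visit distinct configurations. At least $n^{1/H}-1-b$ of them are inner, and hence unstable.

Each such configuration $v$ is a cut of $R_g$. To see this, let $\nu$ be the corresponding child, and write $\rho=\alpha\beta$ with $\alpha$ the yield to the left of $\nu$. Both $\alpha$ and $\beta$ are nonempty. Split any $\rho'\in R_g$ at $\nu$ as $\alpha'\beta'$. By mixing, $\alpha\beta'$ and $\alpha'\beta$ are runs. If $\beta'$ were empty, $\rho'$ would end in $v$, which is impossible as $v$ is inner. So $\beta'$ starts at $v$. For any other $\alpha''\beta''\in R_g$, the run $\alpha'\beta''$ is simple. Thus no configuration comes before $v$ in one member of $R_g$ and after $v$ in another.

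We have covered $\Omega_n$ by $n^{O(1)}$ sets, each with at least $n^{1/H}-1-b$ unstable inner cuts. By~\eqref{eq:small}, $1\le n^{O(1)}e^{-\delta(n^{1/H}-1-b)}$, which fails for large $n$. \qed
\end{proof}

Together with Lemma~\ref{lem:dense}, this completes the proof of Theorem~\ref{thm:main}.

\section{Undecidability of First-Order Definability}\label{sec:undec}

We prove Theorem~\ref{thm:undec}. With $\K=\emptyset$, values are natural numbers, and no subtraction is available. We get around this by interpolation, an idea that Ambainis, Barrington and L\^eThanh \cite{ABL98} used to remove negative constants from bounded-depth arithmetic circuits.

It is undecidable whether a polynomial $D\in\mathbb Z[X_1,\dots,X_k]$ has a root in $\N^k$ \cite{Mat93}. Write $D^2=P'-P$, where $P$ and $P'$ have natural coefficients and $P'$ has a positive constant term. Then $D$ has no root if and only if $P<P'$ everywhere. We use the alphabet $\{a_1,\dots,a_k,b\}$ and evaluate polynomials at the numbers of letters $a_1,\dots,a_k$ in the input.

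A monomial $X_{i_1}\cdots X_{i_r}$ counts the $r$-tuples of positions carrying $a_{i_1},\dots,a_{i_r}$. A polynomial with natural coefficients therefore counts an \FO-definable set of tuples with finitely many tags. We order this set by tag and then lexicographically. Sums and products over its \FO-definable subsets are expressible in \WFO.

Replace each element of the sets for $P$ and $P'$ by two consecutive copies. This gives a set of size $p=2P$, and an ordered set that we identify with $\{0,\dots,q\}$, where $q=2P'-1$. The parity of $j\in\{0,\dots,q\}$ is given by its copy. The numbers $j$ and $|i-j|$ are sums of ones over definable subsets. Hence \WFO{} defines $j^p$, with $0^0=1$, and
\[\gamma_j=\prod_{i\ne j}\prod_{l\ne i}|i-l|=\frac{E}{j!\,(q-j)!},\qquad\text{where } E=\prod_{i=0}^q i!\,(q-i)!>0.\]
So there are sentences $\Phi_0$ and $\Phi_1$ defining the sums of $\gamma_j\,j^p$ over even $j$ and over odd $j$, respectively. As $q$ is odd,
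\[\Phi_1-\Phi_0=\frac{E}{q!}\sum_{j=0}^q(-1)^{q-j}\binom qj j^p .\]
By inclusion and exclusion, the last sum counts the surjections from a set of size $p$ onto a set of size $q\ge1$. It vanishes if and only if $p<q$, that is, $P<P'$. Thus $\Phi_0$ and $\Phi_1$ are equivalent if and only if $D$ has no root.

Now take a deterministic root automaton that computes the number $i$ of letters $b$ modulo $2$, turns on $\rmk$, and calls on the last letter the automaton for $\Phi_i$ from Lemma~\ref{lem:toaut}. This \NWA{} is linearly ambiguous and sweeping. If $\Phi_0$ and $\Phi_1$ are equivalent, it agrees with $\Phi_0$ on nonempty words, so it is \WFO-definable. Otherwise they differ on some word $w$. Their values do not depend on the letters $b$, so the value of the automaton on $wb^n$, $n\geq1$, alternates between two distinct integers. By Lemma~\ref{lem:obs}, it is not \WFO-definable. \qed

\section{Conclusion}

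We have replaced the hypothesis of the theorem of Nevatia and Monmege by the weakest possible condition on skeletons, and shown that this condition is decidable. The notion of cut also settles the role of simple runs: collisions between different parts of a run prevent a translation only if they destroy run-aperiodicity or the density of cuts. The same translation gives the fragments for finitely ambiguous and unambiguous automata.

We have not determined the complexity of deciding tameness. Our undecidability proof relies on nested products, so it leaves open the question of Droste and Gastin \cite{DG19} of deciding whether an ordinary weighted automaton is definable in their restricted logic. The extension to trees and graphs proposed in \cite{NM23} also remains open.

\end{document}
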